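\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Chat}{\hat{\mathbb C}}
\newcommand{\E}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}

\title{Extreme points of the convex hull of univalent functions\\ and regularity of their slits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each extreme point of the closed convex hull of the class $S$ maps the disc onto the complement of an arc. We prove that this arc is of class $C^{1,1}$ away from its tip, with curvature at most an absolute constant divided by the distance to the tip. This is optimal: the arc need not be $C^2$. We also show that, away from the tip, the classical bound $\pi/4$ for the radial angle of a support point can be lowered by an absolute amount. Both estimates come from a Harnack inequality for Schiffer's quadratic differential that is independent of the functional.
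\end{abstract}

\section{Introduction}

Brickman \cite{Br} initiated the study of the extreme points of the class $S$ of univalent functions $f(z)=z+a_2z^2+\cdots$ in the unit disc $\D$. He showed that such a function omits a single arc of increasing modulus, and drew attention to the problem of determining these functions. For linear and convex extremal problems, the ones that matter are the extreme points of the closed convex hull $K$ of $S$. They belong to $S$, and every function in $S$ is an average of them.

What is known about their arcs comes from support points. A function $f\in S$ is a \emph{support point} if it maximizes $\Re L$ over $S$ for a continuous linear functional $L$ on the space $H(\D)$ of holomorphic functions, where $L$ is not constant on $S$. The \emph{radial angle} of an arc at $w$ is the angle from the direction of $w$ to the tangent. Schiffer's variational method gives:

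\begin{theorem}[\cite{Pf}, \cite{BW}; see {\cite[Thm.~10.3]{Du}}]\label{thm_classical}
Let $f$ be a support point for $L$. Then $\Gamma=\C\setminus f(\D)$ is an analytic arc from a tip $w_0$ to $\infty$. At all its points, except possibly $w_0$,
\begin{equation}\label{eq_schiffer}
L\Big(\frac{f^2}{f-w}\Big)\frac{dw^2}{w^2}>0,
\end{equation}
and the radial angle has modulus less than $\pi/4$. The radial angle tends to $0$ at $\infty$.
\end{theorem}

By Milman's theorem, an extreme point of $K$ is a limit of support points. The bound $\pi/4$ survives the limit, so the omitted arc is locally a Lipschitz graph. But the analyticity in Theorem~\ref{thm_classical} comes with no estimate independent of $L$. Duren asked whether extreme points are always support points \cite[Problem~6.70]{HL}, and they need not be; see Hamilton \cite{Ha} and the related work of Duren and Leung \cite{DL}. This leaves the question: how smooth is the arc omitted by an extreme point of $K$? To our knowledge, even corners had not been excluded. Our first main result answers the question.

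\begin{theorem}\label{thm_main}
\begin{enumerate}
\item[(a)] The arc omitted by an extreme point of $K$ is locally of class $C^{1,1}$ away from its tip $w_0$. Almost everywhere on it, the curvature satisfies
$$|\kappa(w)|\le \frac{C}{|w-w_0|},$$
where $C$ is an absolute constant.
\item[(b)] There is an extreme point of $K$ whose arc fails to be $C^2$ in every neighborhood of some finite point other than the tip.
\end{enumerate}
\end{theorem}

\noindent{\bf Conventions:} An arc with radial angle at most $\pi/4$ is parametrized by
$$w(t)=w_0e^{t+i\varphi(t)},\qquad t\ge0,\quad \varphi(0)=0,\quad |\varphi'|\le1 .$$
Its radial angle is $\theta=\arctan\varphi'$. We write $\E\subset S$ for the closure of the set of support points, and $k(z)=z/(1-z)^2$. The letters $C,c$ stand for positive constants, which are absolute unless a dependence is indicated.

\medskip
Part (a) is a consequence of our second main result, a priori estimates that hold for all functionals at once.

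\begin{theorem}\label{thm_angle}
For every $f\in\E$, and in particular for every support point, the radial angle of the omitted arc is locally Lipschitz on $(0,\infty)$ and satisfies
\begin{align}
|\theta'(t)|&\le \frac{C\cos2\theta(t)}{\min(t,1)} &&\text{for almost every } t>0,\label{eq_ode}\\
|\theta(t)|&\le \frac\pi4-c &&\text{for all } t\ge1.\label{eq_strict}
\end{align}
\end{theorem}

The tip has to be excluded in \eqref{eq_strict}, because Pearce \cite{Pe} found support points with radial angle $\pi/4$ there.

Let us describe the strategy. A support point gives a functional with non-negative real part on $S$. We restrict it to functions that are univalent outside a subarc of $\Gamma$, which makes the problem scale invariant. (For subarcs obtained by shortening $\Gamma$ at the tip, this device appears in \cite{HS} and \cite{KP}.) Positivity then bounds the functional on the Bergman space, so the coefficient in \eqref{eq_schiffer} is H\"older continuous. A decomposition due to Brickman \cite{Br} shows that this coefficient cannot be small. Thus the arc is uniformly $C^{1,\alpha}$, and the Kellogg--Warschawski theorem, in the quantitative form given by Rohde and Wang \cite{RW}, improves this to $C^{1,1}$.

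In Section~\ref{sec_arcs} we state the Harnack inequality, Theorem~\ref{thm_harnack}, and deduce Theorems~\ref{thm_angle} and~\ref{thm_main}(a) from it. Section~\ref{sec_proof} contains its proof. The example for Theorem~\ref{thm_main}(b) is constructed in Section~\ref{sec_sharp}, and is followed by some consequences and remaining questions.

\section{The arcs of support points}\label{sec_arcs}

\subsection{Positive functionals and model arcs}\label{sec_model}

\begin{definition}
A continuous linear functional $\Lambda$ on $H(\D)$ is \emph{positive} if $\Lambda(1)=0$ and $\Re\Lambda(g)\ge0$ for all $g\in S$. Its \emph{mass} is $m=\Re\Lambda(z)$.
\end{definition}

If $f$ is a support point for $L$, then $\Lambda(g)=L(f)g'(0)-L(g-g(0))$ is positive. For $w\in\Gamma$ the function $f_w=wf/(w-f)$ belongs to $S$. We set
\begin{equation}\label{eq_Phi}
\Phi(t)=\Lambda(f_{w(t)})=L(f)-L(f_{w(t)})=L\Big(\frac{f^2}{f-w(t)}\Big).
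\end{equation}
By Theorem~\ref{thm_classical}, for $t>0$,
\begin{equation}\label{eq_arg}
\Re\Phi(t)>0\qquad\text{and}\qquad\theta(t)=-\tfrac12\arg\Phi(t).
\end{equation}

We now describe the rescaled subarcs that will occur. Given $0\le\delta\le1/10$ and a real $1$-Lipschitz function $\eta$ with $\eta(0)=0$, put
$$\xi(s)=\frac{1-e^{-\delta(s+i\eta(s))}}{\delta},$$
read as $s+i\eta(s)$ if $\delta=0$. A \emph{model arc} $\gamma$ is either a \emph{short} arc $\xi[-1,1]$, or a \emph{long} arc $\xi[-1,\infty]$ with $\delta=1/10$ and $\xi(\infty)=10$. Let $F$ be the conformal map of $\D$ onto $\Chat\setminus\gamma$ with $F(z)=c_\gamma/z+O(1)$ and $c_\gamma>0$. For $x\in\gamma$,
$$e_x=\frac{c_\gamma}{F-x}\in S .$$

\begin{theorem}[Harnack inequality]\label{thm_harnack}
Let $\gamma$ be a model arc, let $\Lambda$ be a positive functional of mass $m$, and put $P(s)=\Lambda(e_{\xi(s)})$. Then:
\begin{enumerate}
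\item[(i)] $\Re P(s)\ge c\,m$ for $|s|\le1/2$.
\item[(ii)] $|P(s)-P(s')|\le Cm|s-s'|^{1/7}$ for $|s|,|s'|\le1/2$.
\item[(iii)] If $\eta'$ is $1/7$-H\"older with constant $M$ on $[-1/2,1/2]$, then $|P'(0)|\le C(M)\,m$.
\item[(iv)] If $\gamma$ is long, and $\eta'\ge1/\sqrt3$ a.e.\ on $[0,s_1]$ or $\eta'\le-1/\sqrt3$ a.e.\ on $[0,s_1]$, then $|P(s_1)-P(0)|\le Cm$.
\end{enumerate}
\end{theorem}

In the rest of this section we assume Theorem~\ref{thm_harnack}.

\subsection{The estimates for support points}\label{sec_support}

Let $f$ be a support point, with $\Lambda$ and $\Phi$ as above. Fix $t_0>0$ and put
$$\delta=\frac{\min(t_0,1)}{10},\qquad \eta(s)=\frac{\varphi(t_0+\delta s)-\varphi(t_0)}{\delta},\qquad T(w)=\frac{1-w(t_0)/w}{\delta}.$$
Then $T(w(t_0+\delta s))=\xi(s)$ and $T(0)=\infty$. Let $\gamma$ be the corresponding short arc; if $t_0\ge1$ we may also take the long one. In both cases $T\circ f$ omits $\gamma$, so
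$$\omega=F^{-1}\circ T\circ f$$
is a univalent self-map of $\D$ fixing $0$. Therefore $h\mapsto\Lambda(h\circ\omega)/\omega'(0)$ is a positive functional. Let $m$ be its mass. For $w=w(t_0+\delta s)$ we have
\begin{equation}\label{eq_transfer}
f_w=\frac{e_{\xi(s)}\circ\omega}{\omega'(0)},
\end{equation}
since both sides are normalized M\"obius functions of $f$ with pole at $w$. So for this functional $P(s)=\Phi(t_0+\delta s)$, and $m>0$ by (ii) together with \eqref{eq_arg}, as $\Phi$ is a nonconstant analytic function along $\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm_angle} for support points]
By (i) and (ii), $\arg P$ is $1/7$-H\"older on $[-1/2,1/2]$ with an absolute constant. By \eqref{eq_arg}, so is $\eta'(s)=\tan\theta(t_0+\delta s)$. Now (iii) and (i) give
$$\delta\,|\Phi'(t_0)|\le Cm\le C\Re\Phi(t_0).$$
Since $|\theta'|\le|\Phi'|/(2|\Phi|)$ and $\Re\Phi=|\Phi|\cos2\theta$, this is \eqref{eq_ode}.

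For \eqref{eq_strict}, let $t_0\ge1$, and assume as we may that $|\theta(t_0)|>\pi/6$. As $\theta\to0$ at infinity, there is a first $t_1>t_0$ with $|\theta(t_1)|=\pi/6$. The sign of $\theta$ is constant on $[t_0,t_1]$. Using the long arc, (iv) and (i) give
$$|\Phi(t_1)-\Phi(t_0)|\le C\Re\Phi(t_0).$$
Hence $|\Phi(t_1)|=2\Re\Phi(t_1)\le C\Re\Phi(t_0)$, and then $|\Phi(t_0)|\le C\Re\Phi(t_0)$. This says that $\cos2\theta(t_0)\ge c$.
\end{proof}

\subsection{Limits of support points}\label{sec_limits}

\begin{proof}[Proof of Theorem~\ref{thm_angle} in general]
Let support points $f_n$ converge to $f$. The moduli of their tips lie in $[1/4,1]$. By \eqref{eq_ode} and the Arzel\`a--Ascoli theorem, along a subsequence the tips converge, $\varphi_n\to\varphi$ locally uniformly on $[0,\infty)$, and $\theta_n\to\arctan\varphi'$ locally uniformly on $(0,\infty)$. By the kernel theorem, $f$ maps $\D$ onto the complement of the limiting arc. In particular the whole sequence converges in this sense. Inequality \eqref{eq_strict} and the integrated form of \eqref{eq_ode} pass to the limit.
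\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(a)]
The closed convex hull of $\E$ is $K$. Otherwise a continuous linear functional would separate some function of $S$ from it, and a maximizer of this functional on $S$ would be a support point outside $\E$. By Milman's theorem \cite{Ph1}, the extreme points of the compact convex set $K$ lie in $\E$.

The tangent of the arc has direction $\arg w_0+\varphi+\theta$, and the length element is $|w|\,dt/\cos\theta$. Hence
$$\kappa=\frac{\sin\theta+\theta'\cos\theta}{|w|}.$$
Since $|w(t)-w_0|\le C|w(t)|\min(t,1)$, the claim follows from \eqref{eq_ode}.
\end{proof}

\section{Proof of Theorem~\ref{thm_harnack}}\label{sec_proof}

We bound positive functionals on the Bergman space in Section~\ref{sec_bergman}. Together with estimates for the Green function, this gives (ii) and (iv) in Section~\ref{sec_green}. Parts (i) and (iii) are proved in Sections~\ref{sec_lower} and~\ref{sec_derivative}.

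\subsection{Notations}\label{sec_notation}

We write $A^1$ for the space of holomorphic functions with $\|h\|=\int_\D|h|\,dA<\infty$. Subtracting $i\Im\Lambda(z)\,h'(0)$ from $\Lambda(h)$ preserves positivity and changes $P$ by an imaginary constant, which affects none of (i)--(iv). So throughout this section \emph{we assume that $\Lambda(z)=m$}.

Let $\gamma^\circ$ be the model arc $\gamma$ without its endpoints. Let $G=-\log|F^{-1}|$ be the Green function, extended by $0$ on $\gamma$. We fix $\beta=4/7$ and record three properties of model arcs.
\begin{itemize}
\item Their diameters and capacities $c_\gamma$ are comparable to $1$, so $G(x)\le C\log(2+|x|)$. The length of $\gamma$ inside a disc of radius $r$ is at most $Cr$.
\item For $|s|\le1$ we have $|\arg\xi'(s)|\le\pi/4+1/10<\arctan2$. Also $|1-\delta\xi(s)|=e^{-\delta s}$. Hence there is an absolute $r_0>0$ such that, for $|s|\le3/4$, the arc $\gamma$ coincides in $B(\xi(s),r_0)$ with the graph of a $2$-Lipschitz function. Up to rotation the same holds at every point of $\gamma^\circ$, with a radius that is uniform on compact subarcs.
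\item Every sequence of model arcs has a subsequence whose parametrizations converge uniformly to that of a model arc. The maps $F$ then converge locally uniformly, by the kernel theorem.
\end{itemize}

\subsection{Positive functionals and the Bergman space}\label{sec_bergman}

\begin{proposition}\label{prop_bergman}
A positive functional satisfies
\begin{equation}\label{eq_pole}
\big|\Lambda\big((1-az)^{-2}\big)\big|\le Cm\qquad\text{for }|a|\le1,
\end{equation}
and $|\Lambda(h)|\le Cm\|h\|$ for all $h\in A^1$.
\end{proposition}

\begin{proof}
The functions
$$u(a)=\Lambda\Big(\frac z{(1-az)^2}\Big)=\sum_{n\ge1}n\Lambda(z^n)a^{n-1},\qquad
v(a)=\Lambda\Big(\frac z{1-az}\Big)=\int_0^1u(\rho a)\,d\rho$$
are holomorphic near $\overline\D$. We have $\Re u\ge0$ on $\overline\D$ and $u(0)=m$. Consequently $|\Lambda(z^n)|\le2m$, and $|u(a)|\le3m$ for $|a|\le1/2$.

To bound $u$ from the other sides, we need a function in $S$ whose double pole has a different phase. Let
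$$q(z)=\frac1{1-z}+5i-\frac i4(1-z).$$
Then $\Re q>0$ in $\D$. As a function of $\zeta=1/(1-z)$, which ranges over the half-plane $\Re\zeta>1/2$, its derivative $1+i/(4\zeta^2)$ has positive real part. So $q$ and $q^2$ are univalent. Since $q(0)q'(0)=-3/16+5i$, the normalization of $q^2$ is
$$g=\frac{q^2-q(0)^2}{2q(0)q'(0)}=Ak(z)+B\frac z{1-z}+p(z)\in S,$$
where $p$ is a polynomial with $p(0)=0$, $\Re A<0$ and $\Im A\ne0$. Apply $\Lambda$ to $g(az)/a$, and to the same expression formed with $\overline{g(\bar z)}$. We obtain
$$\min\big\{\Re(Au(a)),\,\Re(\bar Au(a))\big\}\ge-C(m+|v(a)|).$$
Every complex number is a non-negative combination of $1,A,\bar A$. Together with $\Re u\ge0$, this yields $|u|\le C(m+|v|)$ on $\overline\D$.

For fixed $|a|=1$, the function $U(r)=\int_0^r|u(\rho a)|\,d\rho$ thus satisfies $U(1/2)\le2m$ and $U'\le C(m+U)$ on $[1/2,1]$. By Gronwall's lemma, $|u|+|v|\le Cm$. Since $\Lambda((1-az)^{-2})=a(u(a)+v(a))$, we get \eqref{eq_pole}.

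Finally, apply $\Lambda$ to the reproducing formula
$$h(z)=\frac1\pi\int_\D\frac{h(a)}{(1-\bar az)^2}\,dA(a),$$
which holds for $h\in A^1$ and converges locally uniformly in $z$.
\end{proof}

\subsection{The upper bounds}\label{sec_green}

Suppose that $x_0\in\gamma$, and that $\gamma$ coincides in $B(x_0,r)$ with a rotated $2$-Lipschitz graph. Each side of the graph lies in a sector with vertex $x_0$ and half-opening $\pi/2+\arctan2<\pi/(2\beta)$. On this sector the real part of a suitable branch of $(e^{i\alpha}(x-x_0))^\beta$ is comparable to $|x-x_0|^\beta$. The maximum principle gives
\begin{equation}\label{eq_barrier}
G(x)\le C\Big(\frac{|x-x_0|}r\Big)^\beta\sup_{B(x_0,r)}G\qquad\text{for }x\in B(x_0,r).
\end{equation}
Call $x_0\in\gamma$ \emph{$M$-regular} if $G(x)\le M|x-x_0|^\beta$ for all $x\in\C$. By \eqref{eq_barrier}, the points $\xi(s)$ with $|s|\le3/4$ are $C$-regular. Likewise, all points of a compact subarc of $\gamma^\circ$ are $M$-regular, with $M$ depending on the subarc.

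\begin{lemma}\label{lem_integrable}
If $x_0$ and $x_1$ are $M$-regular, then, with constants depending only on $M$,
\begin{gather}
|e_{x_0}(z)|\le C(1-|z|)^{-7/4},\label{eq_growth}\\
\operatorname{area}\{z:|e_{x_0}(z)|>\lambda\}\le C\lambda^{-8/7},\label{eq_distribution}\\
\|e_{x_0}\|\le C,\qquad\|e_{x_0}-e_{x_1}\|\le C|x_0-x_1|^{1/7}.\label{eq_holder}
\end{gather}
\end{lemma}

\begin{proof}
The first estimate follows from $1-|z|\le G(F(z))\le M|F(z)-x_0|^\beta$. Next, $|(F^{-1})'|\le|\nabla G|$, and $G$ is non-negative and subharmonic in $\C$. Caccioppoli's inequality gives
$$\operatorname{area}\{|F-x_0|<r\}\le\int_{B(x_0,r)}|\nabla G|^2\,dA\le C\sup_{B(x_0,2r)}G^2\le Cr^{8/7}.$$
This is \eqref{eq_distribution}, and it bounds $\|e_{x_0}\|$.

Let $d=|x_0-x_1|$. Summing over dyadic scales, $|e_{x_0}|$ and $|e_{x_1}|$ both have integral at most $Cd^{1/7}$ over $\{|F-x_0|<2d\}$. On the rest of the disc $|e_{x_0}-e_{x_1}|\le Cd/|F-x_0|^2$, and the integral of this is again at most $Cd^{1/7}$.
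\end{proof}

Proposition~\ref{prop_bergman} and \eqref{eq_holder} prove (ii). They also prove (iv), in view of the following lemma.

\begin{lemma}
Under the assumptions of (iv), the point $x_1=\xi(s_1)$ is $C$-regular.
\end{lemma}

\begin{proof}
By symmetry, assume $\eta'\ge b:=1/\sqrt3$ on $[0,s_1]$. Put $\tau_1=s_1/10$ and $\tilde\eta(\tau)=\eta(10\tau)/10$. The map $\tau+iy\mapsto x=10(1-e^{-\tau-iy})$ sends the half-strip
$$\Sigma=\{\tau>0,\ \tilde\eta(\tau)<y<\tilde\eta(\tau)+2\pi\}$$
conformally onto $B(10,10)\setminus\gamma$. There $G$ is at most $C$ times the harmonic measure of the end $\{\tau=0\}$.

Consider a point of $\Sigma$ with abscissa $\tau\le\tau_1$. For $2\pi<h<(1+b)\tau$, the line on which the sum of the two coordinates equals $h$ cuts $\Sigma$ in a segment of length at most $\ell=2\sqrt2\pi/(1+b)$. This segment separates the point from the end. The lines fill a band of width $d=((1+b)\tau-2\pi)/\sqrt2$. Ahlfors' estimate \cite[Sec.~IV.6]{GM} bounds the harmonic measure by $Ce^{-\pi d/\ell}$, so that
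$$G\le Ce^{-(1+b)^2\tau/4}\le Ce^{-\beta\tau}.$$

Let $R=|x_1-10|=10e^{-\tau_1}$. Using the maximum principle in $B(10,R)$, we conclude that
$$G(x)\le C\max(|x-10|,R)^\beta\le C(R+|x-x_1|)^\beta\qquad\text{for all }x.$$
The arc $\xi[s_1-1,s_1+1]$ is a copy of a short arc, scaled by $R/10$. So \eqref{eq_barrier} applies at $x_1$ with $r=cR$, and the lemma follows.
\end{proof}

\subsection{The lower bound}\label{sec_lower}

We prove (i) by compactness. The limiting functional is only bounded on $A^1$ and need not be continuous on $H(\D)$, so Theorem~\ref{thm_classical} is not available for it. The next lemma takes its place.

\begin{lemma}\label{lem_zero}
Let $\gamma$ be a model arc, and let $\Lambda$ be a bounded linear functional on $A^1$ with $\Re\Lambda\ge0$ on $S\cap A^1$. If $\Re\Lambda(e_{x_0})=0$ for some $x_0\in\gamma^\circ$, then $\Re\Lambda(z)=0$.
\end{lemma}

\begin{proof}
We first show that $\Lambda(e_x)$ is constant for $x\in\gamma$ near $x_0$. Choose a subarc $\sigma\subset\gamma^\circ$ with $x_0$ in its interior and with both endpoints at the same distance from $x_0$. Let $A$ be an affine map that sends these endpoints to $\pm1$. Then $A(x_0)$ is purely imaginary.

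The preimage of $A(\sigma)$ under $p\mapsto\frac12(p+1/p)$ is a Jordan curve $J$. Its interior $U\ni0$ and its exterior $U^*=1/U$ are both mapped conformally onto $\Chat\setminus A(\sigma)$. Thus there is a univalent $Y:\D\to U$ with $Y(0)=0$ and $A\circ F=\frac12(Y+1/Y)$. For $p\in\C\setminus U$ put
$$g_p=\frac{Y}{Y'(0)\,(1-Y/p)}\in S.$$
If $x\in\sigma$ and $A(x)=\frac12(p+1/p)$, then $p,1/p\in J$, and
\begin{equation}\label{eq_partial}
e_x=(1-pY)^{-1}g_p,\qquad\quad (1-p^2)\,e_x=g_p-p^2g_{1/p}.
\end{equation}
Indeed, $e_x$ and $Y/[Y'(0)(1-Y/p)(1-pY)]$ are both normalized multiples of $1/(F-x)$, and the second identity is a partial fraction expansion.

In this paragraph, constants may depend on $\sigma$. By \eqref{eq_partial}, $|g_p|\le C|e_x|$ for $p\in J$. For $p\in U^*$, let $p_1$ be a nearest point of $J$. Then $|Y-p_1|\le2|Y-p|$, so $|g_p|\le C|p|\,|g_{p_1}|$. By \eqref{eq_distribution}, the functions $g_p$ are uniformly integrable for $p$ in bounded sets. Hence $p\mapsto g_p$ is continuous from $\C\setminus U$ into $A^1$.

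The value $p=q$ that corresponds to $x_0$ is purely imaginary, so $q^2<0$. Then \eqref{eq_partial} expresses $e_{x_0}$ as a proper convex combination of $g_q$ and $g_{1/q}$; this is Brickman's decomposition. It follows that $\Re\Lambda(g_q)=0$.

Now let $p\in U^*$ be finite. Then $g_p=bg_q/(b-g_q)$ for a point $b$ that lies outside the closure of $g_q(\D)$. For all sufficiently small complex $\varepsilon$, the function
$$g_q+\varepsilon(g_p-g_q)=(1-\varepsilon)g_q-\varepsilon b+\frac{\varepsilon b^2}{b-g_q}$$
belongs to $S\cap A^1$, because $w\mapsto w+a/(b-w)$ is injective on $\{|w-b|>|a|^{1/2}\}$. Positivity forces $\Lambda(g_p)=\Lambda(g_q)$. By continuity this also holds for $p\in J$. Then \eqref{eq_partial} gives $\Lambda(e_x)=\Lambda(g_q)$ for all $x$ in the interior of $\sigma$, as claimed.

The set of $x\in\gamma^\circ$ with $\Re\Lambda(e_x)=0$ is therefore open. It is closed by \eqref{eq_holder}. So it is all of $\gamma^\circ$, and $\Lambda(e_x)$ equals a purely imaginary constant there.

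It remains to express $z$ through the functions $e_x$. The function $F^{-1}$ is bounded and holomorphic off the rectifiable arc $\gamma$, and vanishes at $\infty$. It is thus the Cauchy integral of its jump across $\gamma$. In other words,
$$z=\int_\gamma e_x(z)\,d\mu(x)$$
for a complex measure with $|d\mu|\le C|dx|$. Differentiating at $0$ gives $\mu(\gamma)=1$. The integral converges in $A^1$. Indeed, the growth theorem applied to $e_x$ gives $\dist(F(z),\gamma)\ge c(1-|z|)^2$, and so
$$\int_\gamma\|e_x\|\,|dx|\le C\int_\D\int_\gamma\frac{|dx|}{|F(z)-x|}\,dA(z)\le C\int_\D\log\frac2{1-|z|}\,dA(z)<\infty.$$
Hence $\Lambda(z)$ equals the same imaginary constant.
\end{proof}

\begin{proof}[Proof of (i)]
Suppose that (i) fails. Then there are model arcs $\gamma_n$, points $x_n=\xi_n(s_n)$ with $|s_n|\le1/2$, and positive functionals $\Lambda_n$ with $\Lambda_n(z)=1$, such that $\Re\Lambda_n(e^{(n)}_{x_n})\to0$. Here $e^{(n)}$ is formed with $\gamma_n$.

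Pass to a subsequence along which $\gamma_n\to\gamma$ and $x_n\to x_0\in\gamma^\circ$. By Proposition~\ref{prop_bergman} we may also assume that $\Lambda_n\to\Lambda$ in the weak$^*$ topology of $(A^1)^*$. The functions $e^{(n)}_{x_n}$ converge to $e_{x_0}$ locally uniformly, and by \eqref{eq_distribution} also in $A^1$. Thus $\Re\Lambda(e_{x_0})=0$, while $\Lambda(z)=1$ and $\Re\Lambda\ge0$ on $S\cap A^1$. This contradicts Lemma~\ref{lem_zero}.
\end{proof}

\subsection{The derivative}\label{sec_derivative}

We use the following quantitative Kellogg--Warschawski theorem.

\begin{theorem}[\cite{Wa}, as formulated in {\cite[Thm.~3.1]{RW}}]\label{thm_KW}
Let $0<\alpha<1$, and let $\psi$ map $\D$ conformally onto a domain $V$ bounded by a $C^{1,\alpha}$ Jordan curve. Then on $\overline\D$
$$C^{-1}\le|\psi'|\le C,\qquad|\psi'(z)-\psi'(z')|\le C|z-z'|^\alpha.$$
Here $C$ depends only on $\alpha$, on upper bounds for the diameter, the chord-arc constant and the H\"older constant of the tangent angle of $\partial V$, and on lower bounds for the length of $\partial V$ and for $\dist(\psi(0),\partial V)$.
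\end{theorem}

\begin{proof}[Proof of (iii)]
Let $\alpha=1/7$. All constants in this proof may depend on $M$. Choose a $C^{1,\alpha}$ Jordan domain $V\subset\C\setminus\gamma$ that agrees, in a disc $B(0,r_1)$, with the part of that disc above $\gamma$. We can do this with $r_1\ge c$ and with the data in Theorem~\ref{thm_KW} controlled by $M$. Let $\psi:\D\to V$ be conformal with $\psi(0)=ir_1/2$ and $\psi(1)=0$.

The univalent map $\chi=F^{-1}\circ\psi$ sends $\D$ into $\D\setminus\{0\}$, and $|\chi|\to1$ on an arc of length at least $c$ centered at $1$. So $\chi$ extends univalently across this arc by reflection. By compactness of the family of model arcs, $|\chi'(0)|$ is comparable to $1$. Koebe's distortion theorem then shows that $c\le|\chi'|\le C$ and $|\chi''|\le C$ in a disc of radius $c$ about $1$. Near $\zeta_+=\chi(1)$ we have $F=\psi\circ\chi^{-1}$. The same argument applies below $\gamma$ and gives a point $\zeta_-$.

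We obtain $\rho\ge c$ and two disjoint sets $D_\pm=\D\cap B(\zeta_\pm,\rho)$ on which
$$F(z)=F'(\zeta_\pm)(z-\zeta_\pm)+O(|z-\zeta_\pm|^{1+\alpha}),\qquad c\le|F'(\zeta_\pm)|\le C,$$
and $|F(z)|\ge c|z-\zeta_\pm|$. Their images cover $B(0,c)\setminus\gamma$, so $|F|\ge c$ on the rest of $\D$. Consequently
$$\frac1{F(z)^2}=\sum_\pm\frac1{F'(\zeta_\pm)^2(z-\zeta_\pm)^2}+h(z),\qquad|h(z)|\le C\sum_\pm|z-\zeta_\pm|^{\alpha-2}.$$
In particular $\|h\|\le C$. Since $P'(0)=c_\gamma\,\xi'(0)\,\Lambda(1/F^2)$, the two estimates of Proposition~\ref{prop_bergman} give $|P'(0)|\le Cm$.
\end{proof}

This completes the proof of Theorem~\ref{thm_harnack}.

\section{Comments}

\subsection{The sharpness of Theorem~\ref{thm_main}}\label{sec_sharp}

We now prove Theorem~\ref{thm_main}(b). We perturb the functional $a_2$ by a series of point evaluations that accumulate at the boundary point $i$. Each term changes the curvature by a definite amount at its own scale.

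\medskip\noindent\emph{The evaluation points.}
For the arcs omitted by functions in $\E$, the spherical length of a subarc is at most $\sqrt2$ times the spherical distance between its endpoints. So these arcs are uniformly locally connected. By the length-area argument of \cite[Cor.~2.4]{Po}, convergence in $\E$ is therefore uniform on $\overline\D$ in the spherical metric. Since $k(i)=-1/2$, there are a closed neighborhood $N$ of $k$ in $\E$ and $r\in(0,1/2)$ such that all $g\in N$ satisfy
\begin{equation}\label{eq_N}
|w_0(g)|\le\tfrac13,\qquad|g(z)+\tfrac12|\le\tfrac1{10}\quad\text{for }z\in\overline\D,\ |z-i|\le r.
\end{equation}
For $j\ge1$ put
$$\zeta_j=i\exp(ir2^{-j}),\qquad\delta_j=r4^{-j^2},\qquad z_j=(1-\delta_j)\zeta_j .$$

\begin{lemma}\label{lem_sum}
We have $\sum_j\delta_j^2|g(z_j)|\le C$ for all $g\in S$.
\end{lemma}

\begin{proof}
By the distortion theorem, $(1-\rho)^2|g(\rho\zeta)|/\rho$ is non-increasing in $\rho$ and at most $1$ when $|\zeta|=1$. Let $\alpha_j$ be its value at $z_j$. Goluzin's inequality \cite[Ch.~4]{Du} states that
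$$|1/g(z)-1/g(z')|\ge(1-\rho^2)\,|1/z-1/z'|\qquad\text{for }|z|=|z'|=\rho .$$
Apply it to $z_l$ and $(1-\delta_l)\zeta_j$, where $l<j$. With the monotonicity, we get
$$\min(\alpha_l,\alpha_j)\le\frac{C\delta_l}{|\zeta_l-\zeta_j|}\le\epsilon_l:=C2^l4^{-l^2}.$$
So if $\alpha_l>\epsilon_l$, then all later $\alpha_j$ are at most $\epsilon_l$. Hence $\sum\alpha_j\le1+2\sum\epsilon_l$.
\end{proof}

\noindent\emph{The extreme point.}
Since $k$ is the only maximizer of $\Re a_2$, there is $\varepsilon_0\in(0,1/4)$ with $\Re a_2\le2-3\varepsilon_0$ on $\E\setminus N$. For $n\le\infty$ let
$$L_n(g)=a_2(g)+L^*(g)+\varepsilon\sum_{j\le n}\delta_j^2g(z_j),\qquad L=L_\infty .$$
Here $L^*=\sum_{l\ge2}b_la_l$ belongs to the separable Banach space with norm $\sum2^l|b_l|$. By Lemma~\ref{lem_sum}, if $\varepsilon>0$ and $L^*$ are small, then
\begin{equation}\label{eq_close}
|L_n-a_2|\le\varepsilon_0\quad\text{on }S,\text{ for all }n\le\infty.
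\end{equation}
It follows that $\Re L_n<\Re L_n(k)$ on $\E\setminus N$. On $N$, the convergence $L_n\to L$ is uniform by \eqref{eq_N}, so $L$ is continuous there.

The maximum of $\Re L$ over $N$ is a continuous convex function of $L^*$. By Mazur's theorem \cite{Ph2}, it is G\^ateaux differentiable on a dense set. We take a small $L^*$ in this set. Every maximizer defines a subgradient, so $\Re L$ has a unique maximizer $f$ on $N$, and hence on $\E$.

By Choquet's theorem \cite{Ph1}, $f$ is the barycenter of a probability measure $\mu$ on the extreme points of $K$, and these lie in $\E$. We have $\int L_n\,d\mu=L_n(f)$ for finite $n$, and by dominated convergence also for $n=\infty$. Therefore $\mu$ is the point mass at $f$, and $f$ is an extreme point of $K$.

\medskip\noindent\emph{Its differential equation.}
For finite $n$, let $f_n$ maximize $\Re L_n$ on $S$. By \eqref{eq_close}, $L_n$ is not constant on $S$, so $f_n$ is a support point. Thus $f_n\in N$, and $f_n\to f$ by uniqueness.

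Let $w(t)$ be the arc omitted by $f$, and define $t_*$ by $w(t_*)=f(i)$. Then $t_*>0$ by \eqref{eq_N}. Put $v_j=f(z_j)$ and
$$\Phi(t)=L(f)-L(f_{w(t)})=R(w(t))+\varepsilon\sum_j\frac{\delta_j^2v_j^2}{v_j-w(t)},$$
where $R(w)=(a_2+L^*)(f^2/(f-w))$ is holomorphic near the arc.

We use \eqref{eq_transfer} with $s=0$, noting that $|\omega(z)|\le|z|$ and $|\omega'(0)|=c_\gamma\delta/|w(t_0)|$. Together with \eqref{eq_growth}, it shows that the functions $(f_n)_{w_n(t)}$ are bounded by $C(1-|z|)^{-7/4}$, uniformly in $n$ and in $t$ near $t_*$. Since $\sum\delta_j^{1/4}<\infty$, the series for $\Phi$ converges uniformly near $t_*$, and the functions $\Phi_n$ of \eqref{eq_Phi} converge to $\Phi$ there.

By \eqref{eq_close}, $|\Phi(t)+1/w(t)|\le2\varepsilon_0$. So $\Re\Phi>0$ near $t_*$, by \eqref{eq_N}. Since $\theta_n\to\theta$ by Section~\ref{sec_limits}, we obtain
$$\theta(t)=-\tfrac12\arg\Phi(t)\qquad\text{near }t_* .$$

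\noindent\emph{The failure of smoothness.}
From now on constants may depend on $f$. The arc is $C^{1,1}$ near $f(i)$. As in Section~\ref{sec_derivative}, $f$ is therefore $C^1$ and bi-Lipschitz on $\overline\D$ near $i$. Write $f(\zeta_j)=w(t_j)$, so that $t_j\to t_*$. For large $j$ and all $l\ne j$,
$$|v_l-w(t_j)|\ge c\,2^{-\min(l,j)}.$$
It follows that
$$R_j(w)=R(w)+\varepsilon\sum_{l\ne j}\frac{\delta_l^2v_l^2}{v_l-w}$$
has bounded first and second derivatives on $B(w(t_j),c2^{-j}/2)$, uniformly in $j$. For fixed real $s$,
$$v_j-w(t_j+\delta_js)=\delta_j\,w'(t_*)(p-s)+o(\delta_j),\qquad p=-\frac{if'(i)}{w'(t_*)}.$$
The tangent to $\partial\D$ at $i$ is horizontal, so $p$ is purely imaginary and non-zero. Hence
$$\Phi(t_j+\delta_js)=R_j(w(t_j))+\delta_j\Big(B_js+\frac B{p-s}\Big)+o(\delta_j),$$
where the $B_j$ are bounded, $B=\varepsilon f(i)^2/w'(t_*)\ne0$, and $R_j(w(t_j))\to\Phi(t_*)$. Along a subsequence with $B_j\to B_\infty$,
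$$\frac{\theta(t_j+\delta_js)-\theta(t_j)}{\delta_j}\longrightarrow
-\frac12\Im\Big[\frac1{\Phi(t_*)}\Big(B_\infty s+\frac B{p-s}-\frac Bp\Big)\Big].$$

If the arc were $C^2$ near $f(i)$, then $\theta$ would be $C^1$ near $t_*$, and this limit would be linear in $s$. The function $\Im[B/(\Phi(t_*)(p-s))]$ would then be affine, and hence zero, as it vanishes at infinity. This is impossible, because $1/(p-s)$ traces a circle. The proof of Theorem~\ref{thm_main} is complete.\qed

\subsection{Consequences of Theorem~\ref{thm_angle}}

By Choquet's theorem, every $f\in S$ is the barycenter of a probability measure on slit mappings that satisfy \eqref{eq_ode} and \eqref{eq_strict}. Integrating \eqref{eq_ode} backwards from $t=1$ gives
$$\cos2\theta(t)\ge c\min(t,1)^C .$$
So the strict inequality $|\theta|<\pi/4$ of Theorem~\ref{thm_classical} persists for extreme points of $K$, at every point other than the tip.

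In the other direction, the $\pi/4$ property characterizes neither support points nor their limits. A slit mapping is not in $\E$, and so is not an extreme point of $K$, if its arc has a corner, however slight, or if it is analytic but bends too sharply somewhere. The same holds for the spiral slit mappings
$$z(1-z)^{-2e^{i\theta}\cos\theta},\qquad \pi/4-c<|\theta|\le\pi/4 .$$

\subsection{Remaining questions}

Our constants come from a compactness argument, and we have no numerical values for them. Theorem~\ref{thm_main} concerns the extreme points of $K$, and says nothing about extreme points of $S$ that are not extreme in $K$. It also leaves open the other half of Duren's problem, which asks whether every support point is an extreme point.

\end{document}
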